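\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Differentiability for the drift-diffusion equation]{A short proof of differentiability for the drift-diffusion equation with nonlocal L\'evy-type diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Xue and Ye on the $C^{1,\gamma}$ regularity of vanishing viscosity solutions to the drift-diffusion equation with critical or supercritical L\'evy-type diffusion. We subtract a Gaussian from the kernel of the diffusion and apply the ordinary maximum principle to the Hessian of the heat extension of the solution. One inequality covers both bounded and $L^p$ initial data, up to the endpoint exponent, without frequency localization or iteration.
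\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{DD}
 \partial_t\theta+u\cdot\nabla\theta+\LL\theta=f\quad\text{in }\R^d\times(0,T),\qquad \theta|_{t=0}=\theta_0,
\end{equation}
with a given drift $u$, a given force $f$, and the diffusion
\begin{equation}\label{L}
 \LL\theta(x)=\LL_K\theta(x)=\mathrm{p.v.}\int_{\R^d}\big(\theta(x)-\theta(x+y)\big)K(y)\dd y .
\end{equation}
The kernel $K$ is even, and for some $0\le\sigma<\alpha\le1$ it satisfies
\begin{gather}
 \int_{\R^d}\min\{1,|y|^2\}\,|K(y)|\dd y\le c_1,\label{K1}\\
 c_2^{-1}|y|^{-d-\beta}\le K(y)\le c_2|y|^{-d-\alpha}\quad\text{for }0<|y|\le1,\qquad \beta:=\alpha-\sigma.\label{K2}
\end{gather}
It may change sign outside the unit ball. The model is $(-\Delta)^{\alpha/2}$, and taking $\sigma>0$ allows logarithmically weakened versions of this operator.

For the fractional Laplacian, Silvestre \cite{Si} showed that solutions are $C^{1,\gamma}$ when $u$ and $f$ are $C^\delta$ in space with $\delta>1-\alpha$. Constantin and Wu \cite{CW} had treated divergence-free drifts. More general operators were studied by probabilistic methods in \cite{CSZ} and by heat kernel expansions in \cite{CMP}. Xue and Ye \cite{XY} proved differentiability under \eqref{K1}--\eqref{K2} for initial data in $C_0$ or $L^p$. They use Bony's decomposition, the frequency localized maximum principle of Wang and Zhang \cite{WZ}, and an iteration on the regularity exponent. For $L^p$ data they run a second argument, based on a generalized Bernstein inequality, with a further iteration on $p$.

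The shortest earlier approach to such estimates that we know is that of Zhang and Zhao \cite{ZZ}, Ling and Zhao \cite{LZ}, and Li and Zhao \cite{LiZ}; the last paper also covers singular stable measures. It replaces Bony's decomposition by a direct commutator bound and interpolation. It still rests on Littlewood--Paley theory and a frequency localized maximum principle, which is proved in \cite{LZ,LiZ} by compactness and the analyticity of band-limited functions. The estimates in those two papers concern the stationary problem, or initial data that are already $C^{1,\gamma}$.

Our aim is a simpler, self-contained proof of the two theorems of \cite{XY}. Fix $\phi,\chi\in C_c^\infty(B_1)$ with $\phi\ge0$, $\int\phi=1$, $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $0<\epsilon\le1$ put $\phi_\epsilon=\epsilon^{-d}\phi(\cdot/\epsilon)$ and consider
\begin{equation}\label{app}
\begin{cases}
 \partial_t\theta_\epsilon+u_\epsilon\cdot\nabla\theta_\epsilon+\LL\theta_\epsilon-\epsilon\Delta\theta_\epsilon=f_\epsilon,\\
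 u_\epsilon=\phi_\epsilon*u,\quad f_\epsilon=\phi_\epsilon*\big(\chi(\epsilon\,\cdot)f\big),\quad \theta_\epsilon(0)=\phi_\epsilon*(1_{B_{1/\epsilon}}\theta_0).
\end{cases}
\end{equation}
A \emph{vanishing viscosity solution} is a distributional solution of the equation in \eqref{DD} which is the locally uniform limit on $\R^d\times(0,T]$ of $\theta_\epsilon$ along a sequence $\epsilon\to0$. (In \cite{XY} the force is cut off sharply. This gives the same limits, by Remark \ref{rem:sharp}.)

The seminorm of $\dot C^\delta$ does not see constants, and adding an integrable vector $b(t)$ to $u$ amounts to translating $x$ by $\int_0^tb$. We therefore normalize $u$ so that it is bounded in time at $x=0$. That bound does not enter the estimates.

\begin{theorem}\label{thm1}
Let $K\ge0$ satisfy \eqref{K1}--\eqref{K2}, let $\delta\in(1-\beta,1)$, and let
\[
 \theta_0\in C_0(\R^d),\qquad u\in L^\infty_T\dot C^\delta,\qquad f\in L^\infty_TC^\delta .
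\]
Then \eqref{DD} has a bounded continuous vanishing viscosity solution $\theta$, with $\theta(t)\to\theta_0$ uniformly as $t\to0$. For $0<\gamma\le\delta+\beta-1$ and $0<t\le T$,
\begin{equation}\label{est1}
 \|\theta(t)\|_{C^{1,\gamma}}\le C\,t^{-(\delta+\beta)/\beta}\big(\|\theta_0\|_{\infty}+\|f\|_{L^\infty_TC^\delta}\big),
\end{equation}
where $C$ depends only on $d,\beta,\delta,c_1,c_2,T$ and $\|u\|_{L^\infty_T\dot C^\delta}$. If $f(t)\in C_0(\R^d)$ for a.e.\ $t$, then $\theta\in C([0,T];C_0(\R^d))$.
\end{theorem}

The second theorem treats $L^p$ data and kernels that may change sign, for a divergence-free drift.

\begin{theorem}\label{thm2}
Let $K$ satisfy \eqref{K1}--\eqref{K2}, let $\delta\in(1-\beta,1)$ and $p\in[2,\infty)$, and let
\[
 \theta_0\in L^p(\R^d),\qquad u\in L^\infty_T\dot C^\delta,\quad \dv u=0,\qquad f\in L^\infty_T(L^p\cap C^\delta).
\]
Then \eqref{DD} has a vanishing viscosity solution $\theta\in L^\infty_TL^p$, with $\theta(t)\to\theta_0$ in $L^p$ as $t\to0$. For $0<\gamma\le\delta+\beta-1$ and $0<t\le T$,
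\begin{equation}\label{est2}
 \|\theta(t)\|_{C^{1,\gamma}}\le C\,t^{-(\delta+\beta+d/p)/\beta}\big(\|\theta_0\|_{p}+\|f\|_{L^\infty_T(L^p\cap C^\delta)}\big),
\end{equation}
with $C$ as in Theorem \ref{thm1}.
\end{theorem}

The method is as follows. Let $P_\tau=e^{\tau\Delta}$. The lower bound on $K$ leaves room to subtract a Gaussian of width $\sqrt\tau$ and mass $\lambda\approx\tau^{-\beta/2}$. Thus
\[
 \LL=\LL_J+\lambda(I-P_\tau),
\]
where $\LL_J$ still obeys a maximum principle. On $w_\tau=\nabla^2P_\tau\theta$ the last term equals $\lambda(w_\tau-w_{2\tau})$, so the maximum principle bounds $w_\tau$ by $w_{2\tau}$ plus errors. Now $C^{1,\gamma}$ regularity means $|w_\tau|\le M\tau^{(\gamma-1)/2}$. This bound is smaller at $2\tau$ than at $\tau$ by a fixed factor, and so the estimate closes.

In this way the identity $P_\tau P_\tau=P_{2\tau}$ replaces the dyadic decomposition and the frequency localized maximum principle. One time weight replaces both iterations. The $L^p$ norm enters the estimate only through H\"older's inequality for $P_\tau$, so Theorem \ref{thm2} needs no regularity argument of its own.

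Several ingredients are borrowed. The commutator bound in Step 1 below and the interpolation in Step 3 are those of \cite{LZ,LiZ}, written for a Gaussian kernel. Time weights are used in \cite{XY}. The description of H\"older spaces by the heat semigroup is classical \cite{Ta}, and Trudinger \cite{Tr} proved Schauder estimates by estimating derivatives of a mollification. The closest precedent for the splitting is due to D.~Li \cite{Li}, who gains decay for the stable semigroup from a perturbation that preserves positivity and is invisible to a dyadic block. The nonlinear maximum principle of Constantin and Vicol \cite{CV} is similar in spirit. What we add is the use of the same Gaussian to split the operator and to measure the regularity.

\begin{remark}[Comparison with the original statements]
The estimates of \cite[Theorems 1.1 and 1.2]{XY} are stated on intervals $[\tilde t,T]$ and for $\gamma<\delta+\beta-1$. They follow from \eqref{est1}--\eqref{est2}, since the space $B^\delta_{p,\infty}\cap B^\delta_{\infty,\infty}$ used there for the force embeds in $L^p\cap C^\delta$. We never use the upper bound in \eqref{K2}.

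The conclusion $\theta\in L^\infty_TC_0$ is stated in \cite{XY} with no decay assumption on $f$, but one is needed. Take $u=0$ and $f=1$, and test the equation against $\varphi(x-x_0,t)$. If $\theta\in L^\infty_TC_0$, letting $|x_0|\to\infty$ gives $\iint\varphi=0$ for every test function $\varphi$, which is absurd.
\end{remark}

Section \ref{sec2} recalls what we need about the heat semigroup. Section \ref{sec3} contains two auxiliary lemmas, the a priori estimate and the passage to the limit, which together prove Theorem \ref{thm1}. Theorem \ref{thm2} is deduced in Section \ref{sec4}.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\|\cdot\|$ for the norm of $L^\infty(\R^d\times(0,T))$, and $L^q_TX=L^q([0,T];X)$. For a matrix-valued function we take the largest norm of an entry. The space $C_0$ consists of the continuous functions vanishing at infinity. Throughout,
\[
 s:=\delta+\beta\in(1,2).
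\]

\section{Preliminaries}\label{sec2}

Let $G_\tau(y)=(4\pi\tau)^{-d/2}e^{-|y|^2/4\tau}$, so that $P_\tau v=G_\tau*v$. H\"older's inequality and scaling give
\begin{equation}\label{heat}
 \|\nabla^kP_\tau v\|_\infty\le C_{d}\,\tau^{-\frac k2-\frac d{2p}}\|v\|_p\qquad(k=0,1,2,\quad 1\le p\le\infty).
\end{equation}
For $v\in\bigcap_kH^k(\R^d)$ set
\[
 [v]_*=\sup_{\tau>0}\tau^{1-\frac s2}\|\nabla^2P_\tau v\|_\infty .
\]
Treating $\tau\le1$ and $\tau\ge1$ separately, we see that $[v]_*\le C\|v\|_{C^2}<\infty$.

\begin{lemma}\label{lem:heat}
For $2\le p\le\infty$ and $\rho>0$ we have, with $C=C(d,s)$,
\begin{align}
 \|\nabla v\|_\infty&\le C\rho^{\frac{s-1}2}[v]_*+C\rho^{-\frac12-\frac d{2p}}\|v\|_p,\label{interp}\\
 \|v\|_{C^{1,s-1}}&\le C\big([v]_*+\|v\|_p\big).\label{holder}
\end{align}
\end{lemma}

\begin{proof}
The function $\partial_\tau\nabla P_\tau v=\nabla P_{\tau/2}\,\Delta P_{\tau/2}v$ is bounded by $C\tau^{(s-3)/2}[v]_*$. Integrating over $(0,\rho)$,
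\[
 \|\nabla v-\nabla P_\rho v\|_\infty\le C\rho^{\frac{s-1}2}[v]_* .
\]
Together with \eqref{heat} this gives \eqref{interp}. It also gives
\[
 |\nabla v(x)-\nabla v(y)|\le C\big(\rho^{\frac{s-1}2}+|x-y|\rho^{\frac s2-1}\big)[v]_*,
\]
where we take $\rho=|x-y|^2$. Finally, $\|v\|_\infty\le\|P_1v\|_\infty+\int_0^1\|\Delta P_\tau v\|_\infty\dd\tau\le C(\|v\|_p+[v]_*)$.
\end{proof}

By a \emph{kernel} we mean an even function $J$ with $\int\min\{1,|y|^2\}|J|<\infty$. Its negative part is $J^-$. Since $\LL_Jv=\frac12\int(2v-v(\cdot+y)-v(\cdot-y))J(y)\dd y$, we have
\begin{equation}\label{Lbound}
 \|\LL_Jv\|_q\le C\int_{\R^d}\min\{\|v\|_q,\,|y|^2\|\nabla^2v\|_q\}\,|J(y)|\dd y\qquad(1\le q\le\infty).
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

In Subsections \ref{sub1} and \ref{sub2}, $K$ is only assumed to satisfy \eqref{K1}--\eqref{K2}, and $\epsilon\ge0$. The drift is smooth in the following qualitative sense: $|u|\le C(1+|x|)$, and $\nabla^ku$ is bounded for each $k\ge1$. It is merely measurable in time. We call a function \emph{regular} if it lies in $L^\infty_TH^k$ for every $k$, and we write
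\[
 \DD_J=\partial_t+u\cdot\nabla+\LL_J-\epsilon\Delta,\qquad \DD=\DD_K .
\]

\subsection{Auxiliary lemmas}\label{sub1}

We begin with the ordinary maximum principle and its $L^p$ version.

\begin{lemma}\label{lem:mp}
Let $J$ be a kernel with $2\|J^-\|_1\le m<\infty$, and let $\mu\in\R$. Let $v$ be regular, with $(\DD_J+\mu)v=g\in L^\infty_T(L^2\cap L^\infty)$. If $p=\infty$, or if $2\le p<\infty$ and $\dv u=0$, then
\[
 \|v(t)\|_p\le e^{(m-\mu)t}\|v(0)\|_p+\int_0^te^{(m-\mu)(t-t')}\|g(t')\|_p\dd t'.
\]
\end{lemma}

\begin{proof}
By the equation, $v$ is locally Lipschitz in $(x,t)$. Let $2\le q<\infty$, multiply the equation by $|v|^{q-2}v$, and integrate in $x$. For every $y$, H\"older's inequality gives
\[
 0\le\int|v|^{q-2}v\,\big(v-v(\cdot+y)\big)\dd x\le2\|v\|_q^q,
\]
so $\int|v|^{q-2}v\,\LL_Jv\ge-m\|v\|_q^q$. The viscous term is nonnegative. The drift term is $-\frac1q\int|v|^q\dv u$. (To justify this, insert $\chi(x/R)$ and let $R\to\infty$; the error is at most $C\int_{|x|\ge R/2}|v|^q$.) Hence
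\[
 \frac{\mathrm d}{\mathrm dt}\|v\|_q\le\Big(m-\mu+\frac{\|\dv u\|}{q}\Big)\|v\|_q+\|g\|_q .
\]
Apply Gr\"onwall's inequality, and then take $q=p$ or let $q\to\infty$.
\end{proof}

Since $\|K^-\|_1\le c_1$, we have in particular, in the same two cases,
\begin{equation}\label{basic}
 \|v(t)\|_p\le e^{2c_1t}\Big(\|v(0)\|_p+\int_0^t\|\DD v(t')\|_p\dd t'\Big).
\end{equation}
The next lemma is the only source of smoothing.

\begin{lemma}\label{lem:split}
There are $c_0,m>0$, depending only on $d,\beta,c_1,c_2$, with the following property. For $\tau>0$ put $\lambda=c_0\tau^{-\beta/2}$ and $J=K-\lambda G_\tau$. Then
\[
 \LL=\LL_J+\lambda(I-P_\tau)\qquad\text{and}\qquad 2\|J^-\|_1\le m .
\]
\end{lemma}

\begin{proof}
The identity holds because $\LL_{G_\tau}=I-P_\tau$. Choose $c_0$ so that $c_0|z|^{d+\beta}G_1(z)\le c_2^{-1}$ for all $z$. By scaling, $\lambda G_\tau(y)\le c_2^{-1}|y|^{-d-\beta}$ for all $y$. So $J\ge0$ on $B_1$ by \eqref{K2}, and $\|J^-\|_1\le c_1+c_2^{-1}\int_{|y|>1}|y|^{-d-\beta}\dd y$.
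\end{proof}

\subsection{A priori estimates}\label{sub2}

The following estimate serves for both theorems. It assumes nothing about $\dv u$.

\begin{proposition}\label{prop}
Let $\theta$ and $f$ be regular, with $\DD\theta=f$ and $\|u\|_{L^\infty_T\dot C^\delta}\le U$. Let $2\le p\le\infty$ and $a=(s+d/p)/\beta$. Then
\begin{equation}\label{apriori}
 \sup_{0<t\le T}t^a\|\theta(t)\|_{C^{1,s-1}}\le C\big(\|\theta\|_{L^\infty_TL^p}+\|f\|_{L^\infty_T\dot C^\delta}\big),
\end{equation}
where $C$ depends only on $d,\beta,\delta,c_1,c_2,T$ and $U$.
\end{proposition}

\begin{proof}
Put
\[
 N=\|\theta\|_{L^\infty_TL^p},\qquad F=\|f\|_{L^\infty_T\dot C^\delta},\qquad M=\sup_{0<t\le T}t^a[\theta(t)]_*<\infty,
\]
and define $\eta>0$ by $2^{s/2-1}=1-3\eta$. By \eqref{holder}, it suffices to show that $M\le C(N+F)$. Note that $1<a\le(2+d)/\beta$.

\smallskip
\textbf{Step 1:} the equation for $w_\tau=\partial_i\partial_jP_\tau\theta$.

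Let $H=\partial_i\partial_jG_\tau$. Convolution with $H$ commutes with every term of $\DD$ except the drift, and $\int H=0$. Therefore
\[
 \DD w_\tau(x)=\int_{\R^d}H(y)\Big(f(x-y)-f(x)+\big(u(x)-u(x-y)\big)\cdot\nabla\theta(x-y)\Big)\dd y .
\]
Since $\int|H(y)||y|^\delta\dd y=C\tau^{\delta/2-1}$, this function lies in $L^\infty_T(L^2\cap L^\infty)$, and
\begin{equation}\label{comm}
 \|t^a\DD w_\tau\|\le C\tau^{\frac\delta2-1}\big(F+U\|t^a\nabla\theta\|\big).
\end{equation}

\smallskip
\textbf{Step 2:} the comparison of $w_\tau$ with $w_{2\tau}$.

Take $\lambda$, $J$ and $m$ from Lemma \ref{lem:split}. Since $P_\tau w_\tau=w_{2\tau}$,
\[
 (\DD_J+\lambda+m)(t^aw_\tau)=\lambda t^aw_{2\tau}+(a+mt)t^{a-1}w_\tau+t^a\DD w_\tau .
\]
The function $t^aw_\tau$ vanishes at $t=0$. So Lemma \ref{lem:mp}, used in $L^\infty$ with $\mu=\lambda+m$, bounds it by $\lambda^{-1}$ times the sup norm of the right-hand side. Young's inequality $(a+mT)z^{a-1}\le\eta z^a+C$, at $z=\lambda t$, gives $\lambda^{-1}(a+mt)t^{a-1}\le\eta t^a+C\lambda^{-a}$. Hence, for every $\tau>0$,
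\begin{equation}\label{key}
 \|t^aw_\tau\|\le\|t^aw_{2\tau}\|+\eta\|t^aw_\tau\|+C\lambda^{-a}\|w_\tau\|+\lambda^{-1}\|t^a\DD w_\tau\| .
\end{equation}

\smallskip
\textbf{Step 3:} the bound on $M$.

By the definition of $M$, the first two terms on the right of \eqref{key} add up to at most
\[
 (2^{\frac s2-1}+\eta)\tau^{\frac s2-1}M=(1-2\eta)\tau^{\frac s2-1}M .
\]
Since $\lambda^{-a}\le C\tau^{\frac s2+\frac d{2p}}$, the third term is at most $C\tau^{\frac s2-1}N$ by \eqref{heat}. Since $\beta+\delta=s$, the fourth is at most $C\tau^{\frac s2-1}(F+U\|t^a\nabla\theta\|)$ by \eqref{comm}. Multiply \eqref{key} by $\tau^{1-s/2}$ and take the supremum over $\tau,i,j$:
\[
 M\le(1-2\eta)M+C(N+F)+CU\|t^a\nabla\theta\| .
\]
By \eqref{interp}, with $\rho\le1$ small in terms of $U$, the last term is at most $\eta M+CN$. Thus $\eta M\le C(N+F)$.
\end{proof}

\subsection{The existence issue}\label{sub3}

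It remains to solve \eqref{app} and let $\epsilon\to0$. Here $p=\infty$, but we keep the letter $p$ for use in Section \ref{sec4}. From now on $\DD$ is the operator in \eqref{app}. The drift $u_\epsilon$ is smooth in the sense above, $f_\epsilon$ is regular, and $\theta_\epsilon(0)\in C_c^\infty$. Uniformly in $\epsilon$ we have $|u_\epsilon|\le C(1+|x|^\delta)$ and
\begin{equation}\label{data}
 \|u_\epsilon\|_{\dot C^\delta}\le\|u\|_{\dot C^\delta},\quad \|f_\epsilon\|_{C^\delta}\le C\|f\|_{C^\delta},\quad \|f_\epsilon\|_p\le\|f\|_p,\quad\|\theta_\epsilon(0)\|_p\le\|\theta_0\|_p .
\end{equation}
Moreover $u_\epsilon\to u$ and $f_\epsilon\to f$ locally uniformly, and $\theta_\epsilon(0)\to\theta_0$ in $L^p$.

\smallskip
\emph{Approximate solutions.} Fix $\epsilon$. The symbol of $\LL$ is real and at least $-2c_1$, so $e^{-t(\LL-\epsilon\Delta)}$ maps $H^{k-1}$ to $H^k$ with norm at most $C_\epsilon t^{-1/2}$ for $t\le T$. Picard iteration therefore solves \eqref{app} in every $C([0,T];H^k)$ when $u_\epsilon$ is replaced by the bounded drift $\chi(x/R)u_\epsilon$. The usual $H^k$ energy estimate involves only the derivatives of this drift of order at least one, and these are bounded uniformly in $R\ge1$. A weak-$*$ limit as $R\to\infty$ is a regular solution $\theta_\epsilon$ of \eqref{app}.

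\smallskip
\emph{The limit.} By \eqref{basic}, \eqref{apriori} and \eqref{data}, the $\theta_\epsilon$ are bounded in $L^\infty_TL^p$ and satisfy \eqref{est1}, uniformly in $\epsilon$. Fix $t_0>0$. On $[t_0,T]$ we then have $|\theta_\epsilon-P_\tau\theta_\epsilon|\le C\sqrt\tau$. For each fixed $\tau$, the equation bounds $\partial_tP_\tau\theta_\epsilon$ there locally in $x$, uniformly in $\epsilon$. So the $\theta_\epsilon$ are locally equicontinuous on $\R^d\times(0,T]$.

By the Arzel\`a--Ascoli theorem, a sequence of them converges locally uniformly to a function $\theta$. The gradients converge as well, by the $C^{1,s-1}$ bound, and $\theta$ inherits the estimates. Since $\LL\varphi\in L^1$ for test functions $\varphi$ by \eqref{Lbound}, the limit solves the equation in distributions.

\smallskip
\emph{The initial value.} Let $\psi\in C_c^\infty(\R^d)$. Then $\DD(\theta_\epsilon-\psi)=f_\epsilon-\DD\psi$ is bounded in $L^\infty_TL^p$, uniformly in $\epsilon$. Applying \eqref{basic} and passing to the limit,
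\[
 \|\theta(t)-\psi\|_p\le e^{2c_1t}\big(\|\theta_0-\psi\|_p+C_{\psi}t\big).
\]
So $\limsup_{t\to0}\|\theta(t)-\theta_0\|_p\le2\|\theta_0-\psi\|_p$, which can be made arbitrarily small.

\smallskip
\emph{Decay at infinity.} Here we use $K\ge0$ for the first time. Let $z$ and $g=\DD z$ be regular, and put
\[
 S=B_R(x_0),\qquad \zeta=\chi\Big(\frac{\cdot-x_0}R\Big),\qquad n(t)=\|z(0)\|_\infty+\int_0^t\|g(t')\|_\infty\dd t'.
\]
The functions $v=\pm z+n\zeta$ satisfy
\[
 \|v(0)\|_\infty\le n(0)+\|z(0)\|_{L^\infty(S)},\qquad \|\DD v\|_\infty\le n'+\|g\|_{L^\infty(S)}+n\|\DD\zeta\|.
\]
Apply Lemma \ref{lem:mp} with $m=\mu=0$, evaluate $v$ at $x_0$, and cancel $n(t)$:
\begin{equation}\label{local}
 |z(x_0,t)|\le\|z(0)\|_{L^\infty(S)}+\|g\|_{L^1_TL^\infty(S)}+T\,n(T)\|\DD\zeta\| .
\end{equation}
If $R\ge1$ and $|x_0|\le2R$, then by \eqref{Lbound}
\[
 \|\DD\zeta\|\le CR^{\delta-1}+C\int_{\R^d}\min\{1,|y|^2R^{-2}\}K(y)\dd y,
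\]
which tends to $0$ as $R\to\infty$. Now take $z=\theta_\epsilon$ and $R=|x_0|/2$. If $f(t)\in C_0$ for a.e.\ $t$, then by dominated convergence the right side of \eqref{local} tends to $0$ as $|x_0|\to\infty$, uniformly in $\epsilon$. Hence $\theta\in C([0,T];C_0)$, and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{A priori estimates}

Let $\theta_\epsilon$ be the regular solution of \eqref{app} constructed above. Since $\dv u_\epsilon=0$, the bound \eqref{basic} holds for the given finite $p$, and
\[
 \|\theta_\epsilon\|_{L^\infty_TL^p}\le e^{2c_1T}\big(\|\theta_0\|_p+T\|f\|_{L^\infty_TL^p}\big).
\]
Inserting this and \eqref{data} into \eqref{apriori} gives \eqref{est2} for $\theta_\epsilon$, uniformly in $\epsilon$.

\subsection{The existence issue}

The paragraphs of Subsection \ref{sub3} on the limit and on the initial value apply as written, with \eqref{est2} in place of \eqref{est1}. The $L^p$ bounds pass to the limit by Fatou's lemma. This proves Theorem \ref{thm2}. \qed

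\begin{remark}[The cutoff of the force]\label{rem:sharp}
The scheme in \cite{XY} has the force $\phi_\epsilon*(1_{B_{1/\epsilon}}f)$, which need not be bounded in $C^\delta$ uniformly in $\epsilon$. Let $z_\epsilon$ be the difference between the solution of that scheme and $\theta_\epsilon$. Then $z_\epsilon(0)=0$ and
\[
 \DD z_\epsilon=\phi_\epsilon*\big((1_{B_{1/\epsilon}}-\chi(\epsilon\,\cdot))f\big).
\]
This force is bounded by $\|f\|$, and it vanishes on $B_{1/(4\epsilon)}$ when $\epsilon\le\frac12$. In the setting of Theorem \ref{thm1}, \eqref{local} with $|x_0|\le R=1/(8\epsilon)$ shows that $z_\epsilon\to0$ locally uniformly. In the setting of Theorem \ref{thm2} we have $f(t)\in L^p\cap C^\delta\subset C_0$. So $\DD z_\epsilon\to0$ in $L^1_TL^\infty$, and $z_\epsilon\to0$ uniformly by \eqref{basic}. The two schemes therefore have the same limits.
\end{remark}

\end{document}
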